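\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Sharp bounds on particle production from signature change with anisotropic scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a quantum field with Lifshitz exponent $z\geq2$ on a homogeneous emergent spacetime whose squared sound speed varies arbitrarily for a finite time and may change sign. We prove that every Euclidean region carries a minimum cost in particles, which no manipulation before or after it can remove. For $q\geq 3z-4$, the integral of $k^{q-1}\ln(1+N_k)$ is at least $(q+1)/(q+4)$ times its WKB value, with no assumption of slow or weak driving. The range of $q$ is optimal, and so is the constant at the endpoint. This gives a sharp lower bound on the quasiparticle density of a planar Bose--Einstein condensate, and explicit bounds on number and energy in three dimensions. We also find necessary and sufficient conditions for finite production. For a three-dimensional condensate the number is finite exactly when the profile has Sobolev regularity $H^{1/4}$, and the energy exactly when it has regularity $H^{3/4}$. Finally, no echo sequence can reduce the exponential rate of production due to a long Euclidean region.
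\end{abstract}

\section{Motivation}

Anisotropic scaling between space and time softens the ultraviolet behaviour of quantum fields~\cite{Horava,VisserReg}. A simple example is a scalar with dispersion relation
\begin{equation}\label{disp}
\omega_k^2(t)=c^2(t)\,k^2+\gamma^2k^{2z}.
\end{equation}
For $z=2$ this describes the excitations of a Bose--Einstein condensate (BEC). There $c^2$ is proportional to the scattering length, and making it negative turns the emergent geometry from Lorentzian to Euclidean~\cite{CalzettaHu,WWV07}.

In a Lorentz invariant theory such an event creates infinitely many particles~\cite{Dray,WWV08}. Weinfurtner, White and Visser~\cite{WWV07,WWV09} showed that the second term in (\ref{disp}) acts as a regulator. For two sudden jumps enclosing a constant Euclidean region, they found $N_k\sim k^{-4}$ at $z=2$. In three dimensions the particle number is then finite and the energy is infinite, while at $z=3$ both are finite. Pair production from such a quench has since been observed in a planar gas~\cite{Hung}. Recent work on modified dispersion relations treats specific expansion histories~\cite{Schmidt} and adiabatic renormalization~\cite{Duran}.

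For a general profile $c^2(t)$, the usual tool is a WKB estimate~\cite{WWV08}. To exponential accuracy it reads
\begin{equation}\label{wkb}
\ln(1+N_k)\approx2\Theta_k,\qquad \Theta_k=\int_{\omega_k^2<0}|\omega_k(t)|\,\dd t .
\end{equation}
There are also rigorous \emph{upper} bounds on $N_k$~\cite{Visser99,BV08}. Lower bounds are harder, because different parts of the history interfere. The lower bound for two successive events in~\cite{BV13} vanishes when the events are equally strong. In fact any single mode can be returned exactly to its vacuum by later driving~\cite{Lombardo}, and echo sequences can reabsorb most of a parametric excitation of a BEC~\cite{Echo}. So (\ref{wkb}) cannot be a lower bound mode by mode.

We will show that it becomes one after integration over momenta:
\begin{equation}\label{main}
\int_0^\infty k^{q-1}\ln(1+N_k)\,\dd k\;\geq\;\frac{q+1}{q+4}\int_0^\infty k^{q-1}\,2\Theta_k\,\dd k,
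\qquad q\geq3z-4 .
\end{equation}
This holds for every bounded profile. The right-hand side depends only on the Euclidean part of the history. We will also determine exactly which profiles give finite number and energy. The finiteness statements of~\cite{WWV09} are the special case of a step function. To our knowledge both (\ref{main}) and this criterion are new.

The closest mathematical precedent concerns a time-dependent mass, $\omega_k^2=k^2+u(t)$. There the Zakharov--Faddeev trace formula~\cite{ZF} and the sharp Lieb--Thirring inequality~\cite{LT} combine to give $\int_0^\infty k^2\ln(1+N_k)\,\dd k\geq\frac{\pi}{8}\int_{u<0}u^2\,\dd t$. In (\ref{disp}) the perturbation itself depends on $k$, so these results do not apply. (For $z=2$ the mode equation can be mapped to a Dirac equation, see for example~\cite{Hryniv}, but we do not use this.) We replace them by a sign property of the Green function along a curve of complex momenta. Three further ideas are borrowed. The use of $\ln(1+N_k)\geq0$ in trace formulae follows~\cite{DeiftKilip}. The passage to higher moments adapts~\cite{AL}. Reading off Sobolev norms from a transmission coefficient is in the spirit of~\cite{KVZ,BD}.

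\section{Particle production from arbitrary signature change events}

The argument has six parts: (i) the mode equation; (ii) its Green function at complex momentum; (iii) a sharp lower bound; (iv) the inequality (\ref{main}); (v) the criterion for finite number and energy; (vi) the failure of echo sequences.

\subsection*{\textsl{(i) Modes and Bogoliubov coefficients}}

Rescale time by $\gamma$ and put $u=c^2/\gamma^2$. The mode equation is
\begin{equation}\label{mode}
\ddot f+\left[k^{2z}+u(t)\,k^2\right]f=0,
\end{equation}
with $f$ and $\dot f$ continuous. Throughout, $z\geq2$ is real. A \emph{profile} is any bounded measurable real function $u$ that equals a constant $u_0>0$ outside a bounded interval. We write $x_\pm=\max(\pm x,0)$.

Equation (\ref{mode}) is exact for a linearized homogeneous BEC with density $n_0$, atomic mass $m$ and coupling $U(t)$. The density and phase fluctuations obey
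\begin{equation}
\dot n_k=\frac{\hbar n_0k^2}{m}\,\phi_k,\qquad
\hbar\dot\phi_k=-\left(U+\frac{\hbar^2k^2}{4mn_0}\right)n_k .
\end{equation}
Hence $n_k$ is an oscillator with frequency (\ref{disp}), where $z=2$, $\gamma=\hbar/2m$ and $c^2=n_0U/m$. Continuity of $n_k$ and $\dot n_k$ is the junction condition of~\cite{WWV07}.

We now allow $\lambda=k^2$ to lie in the sector $S=\{0<\arg\lambda<\pi/z\}$ or on the positive axis. With principal branches, set
\begin{equation}
\mu=\lambda^{z-1},\qquad \omega(t)=\sqrt\lambda\,\sqrt{\mu+u(t)},\qquad \omega_0=\sqrt\lambda\,\sqrt{\mu+u_0}.
\end{equation}
All three have positive imaginary part in $S$. Let $f_\pm$ be the solutions of (\ref{mode}) equal to $e^{\pm i\omega_0t}$ near $t=\pm\infty$, and define
\begin{equation}
\alpha=\frac{f_-\dot f_+-\dot f_-f_+}{2i\omega_0},\qquad
G(t,t')=\frac{i\,f_+(\max(t,t'))\,f_-(\min(t,t'))}{2\omega_0\,\alpha},\qquad g(t)=G(t,t).
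\end{equation}
The functions $f_\pm$ and $\alpha$ are analytic in $\lambda$. For real $k$, $\alpha$ is the usual Bogoliubov coefficient. The occupation number produced from the vacuum is then given by $|\alpha|^2=1+N_k$.

For two profiles $u$ and $\tilde u$ with the same $u_0$, integrate the time derivative of the Wronskian of $\tilde f_-$ and $f_+$. This gives
\begin{equation}\label{two}
2i\omega_0\,(\tilde\alpha-\alpha)=\lambda\int(\tilde u-u)\,\tilde f_-f_+\,\dd t .
\end{equation}
Along a straight segment of profiles $u^{(\eta)}$, $0\leq\eta\leq1$, we therefore have
\begin{equation}\label{var}
\partial_\eta\ln\alpha^{(\eta)}=-\lambda\int\partial_\eta u^{(\eta)}\;g^{(\eta)}\,\dd t
\end{equation}
wherever $\alpha^{(\eta)}\neq0$.

For real $k$, Gronwall's inequality gives $|f_\pm|\leq\exp[(\lambda/\omega_0)\int|u-u_0|\,\dd t]$. Also $\lambda/\omega_0\leq\max(1,u_0^{-1/2})$, because $z\geq2$. Using (\ref{two}) and $|\alpha|\geq1$ we obtain
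\begin{equation}\label{realbound}
N_k\leq C,\qquad \omega_0\,|g(t)|\leq C\qquad(k>0),
\end{equation}
uniformly along any segment of profiles.

\subsection*{\textsl{(ii) Green function at complex momentum}}

Let $\lambda\in S$. If $\alpha$ vanished, $f_+$ would decay at both ends and would satisfy $\lambda^{-1}\int|\dot f_+|^2=\int(\mu+u)|f_+|^2$. The two sides have imaginary parts of opposite sign, so $\alpha$ has no zeros in $S$.

Now fix $t$ and put $y=G(\cdot,t)$, which solves $-\ddot y-\lambda(\mu+u)y=\delta_t$. Multiply by $\bar y$, integrate, take the complex conjugate and multiply by $\lambda$. The profile drops out of the imaginary part:
\begin{equation}\label{energy}
\im(\lambda g)=\im\lambda\;\|\dot y\|_2^2+|\lambda|^2\,\im\mu\;\|y\|_2^2 .
\end{equation}
Since $|g|^2=|y(t)|^2\leq\|y\|_2\|\dot y\|_2$, it follows that
\begin{equation}\label{disc}
\im(\lambda g)\geq2|\lambda|\sqrt{\im\lambda\,\im\mu}\;|g|^2,
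\qquad\mbox{and so}\qquad
|g|\leq\frac{1}{2\sqrt{\im\lambda\,\im\mu}} .
\end{equation}
These bounds are the same for every profile.

Next fix $\sigma>0$ and introduce the variable
\begin{equation}
E=\lambda^z-\sigma\lambda .
\end{equation}
With $\lambda=\rho e^{i\theta}$, the part of $S$ where $\im E>0$ is $D=\{\rho^{z-1}>\sigma\sin\theta/\sin z\theta\}$. Its boundary has two pieces. The first is the real half-line $\lambda\geq(\sigma/z)^{1/(z-1)}$, on which $E$ increases from a value $E_c<0$ to $+\infty$. The second is a curve $\Gamma\subset S$, on which
\begin{equation}
\rho^{z-1}=\frac{\sigma\sin\theta}{\sin z\theta},\qquad E=-\sigma\rho\,\frac{\sin(z-1)\theta}{\sin z\theta}.
\end{equation}
For $0<a<z$ the ratio $\sin a\theta/\sin z\theta$ increases on $(0,\pi/z)$, because $x\cot x$ decreases on $(0,\pi)$. Thus $E$ decreases from $E_c$ to $-\infty$ along $\Gamma$. By the argument principle, $E$ maps $D$ conformally onto the upper half-plane, and the map is a homeomorphism of the closures. From now on we regard $\lambda$ as a function of $E$. It stays away from zero, and $|\lambda|\sim|E|^{1/z}$ at infinity.

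Let $\kappa=\sqrt{-E}$ with $\re\kappa\geq0$, so that $\kappa=-i\sqrt E$ on the positive axis. Define
\begin{equation}
h(t,E)=2\kappa\,g(t).
\end{equation}
This function is analytic for $\im E>0$ and continuous up to the real axis. We need three of its properties.

\emph{Sign.} On $\Gamma$ we have $\kappa>0$ and $\mu=\sigma-\kappa^2/\lambda$, so $|\lambda|^2\im\mu=\kappa^2\im\lambda$. Then (\ref{disc}) becomes
\begin{equation}\label{disc2}
\im(\lambda h)\geq\im\lambda\;|h|^2,
\qquad\mbox{equivalently}\qquad
\im\left[\bar\lambda\,(h-1)\right]\geq\im\lambda\;|h-1|^2 .
\end{equation}
For $E_c\leq E\leq0$, both $\lambda$ and $\kappa$ are real and non-negative, and $\im g\geq0$ by continuity from $S$. In both cases
\begin{equation}\label{sign}
\im\frac{h-1}{\lambda}\geq0\qquad(E\leq0).
\end{equation}

\emph{Boundedness.} Let $t$ range over a bounded interval and $u$ over a segment of profiles. Then $h$ is uniformly bounded on the real $E$ axis. For $E>0$ this follows from (\ref{realbound}) and $\sqrt E\leq\omega_0$. As $E\to-\infty$ it follows from (\ref{disc2}), which gives $|h|\leq1/\sin\theta$ with $\theta\to\pi/z$. In between it follows from continuity.

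To pass to the interior, map the half-plane to the unit disc and use two classical facts about Hardy classes~\cite[Theorems 3.2 and 2.11]{Duren}. An analytic function with values in a half-plane lies in every Hardy class of exponent $p<1$. A function in any Hardy class obeys in the disc any uniform bound that it obeys on the boundary. Now $h=2\kappa\cdot(\lambda g)\cdot\lambda^{-1}$, where the first two factors take values in half-planes and the third is bounded. So $h$ lies in the class of exponent $1/3$, and it is uniformly bounded for $\im E\geq0$.

\emph{Large $E$.} Put $W=u+\sigma$. Then $G$ is the kernel of $(-\partial_t^2+\kappa^2-\lambda W)^{-1}$. In the quadrant $\re E\leq0\leq\im E$, the free kernel $G_0(\tau)=e^{-\kappa|\tau|}/2\kappa$ obeys $\|G_0\|_1\leq\sqrt2/|E|$. Moreover $|\lambda/E|\leq C|E|^{-1/2}$ for large $|E|$. The Born series
\begin{equation}\label{born}
G=\sum_{n\geq0}\lambda^n\,(G_0W)^nG_0
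\end{equation}
therefore converges uniformly for large $|E|$ in this quadrant, and
\begin{equation}\label{asym}
E\;\frac{h(t,E)-1}{\lambda}=-\frac12\int\kappa\,e^{-2\kappa|t-t'|}\,W(t')\,\dd t'+O(|E|^{-1/2}).
\end{equation}
The kernel $\kappa e^{-2\kappa|\tau|}$ has unit integral, and is an approximate identity as $|E|\to\infty$.

\subsection*{\textsl{(iii) A sharp lower bound}}

\noindent\textbf{Theorem 1.} \emph{For every profile and every $\sigma\geq0$, with $\mu=k^{2z-2}$,}
\begin{equation}\label{thm1}
F_\sigma\equiv\int_0^\infty(z\mu-\sigma)\sqrt{(\mu-\sigma)_+}\;\ln(1+N_k)\,\frac{\dd k}{k^2}
\;\geq\;\frac{\pi}{8}\int(u+\sigma)_-^2\,\dd t .
\end{equation}
\emph{For each $z$, $\sigma$ and $u_0$ the constant $\pi/8$ is optimal. It remains optimal if $\ln(1+N_k)$ is replaced by $N_k$.}

\medskip\noindent\emph{Proof.} Take $\sigma>0$ first. On $E>0$ define the positive measure
\begin{equation}\label{nu}
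\dd\nu=\frac{\sqrt E}{\lambda^2}\,\ln(1+N_k)\,\dd E .
\end{equation}
Since $\sqrt E=k\sqrt{\mu-\sigma}$ and $\dd E=2k(z\mu-\sigma)\,\dd k$, its total mass is $2F_\sigma$.

Put $v=(u+\sigma)_-$ and $u^{(\eta)}=u+(1-\eta)v$. This segment runs from $\max(u,-\sigma)$ to $u$. By (\ref{var}),
\begin{equation}\label{Psi}
\Psi\equiv\ln\frac{\alpha^{(1)}}{\alpha^{(0)}}=\lambda\int_0^1\dd\eta\int v\,g^{(\eta)}\,\dd t .
\end{equation}
For real $k$ we have $|\alpha^{(0)}|\geq1$, and hence
\begin{equation}\label{RePsi}
2\re\Psi\leq\ln(1+N_k).
\end{equation}
Consider the bounded analytic function
\begin{equation}
\Phi(E)=\int_0^1\dd\eta\int v\;\frac{h^{(\eta)}-1}{\lambda}\,\dd t
=\frac{2\kappa}{\lambda^2}\,\Psi-\frac1\lambda\int v\,\dd t .
\end{equation}
On $E\leq0$ we have $\im\Phi\geq0$, by (\ref{sign}) and $v\geq0$. On $E>0$ we have $-\im\Phi\,\dd E\leq\dd\nu$, by (\ref{RePsi}). The Poisson formula gives, for every $R>0$,
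\begin{equation}
-\pi R\,\im\Phi(iR)=-\int_{-\infty}^\infty\frac{R^2}{R^2+E^2}\,\im\Phi(E)\,\dd E\;\leq\;2F_\sigma .
\end{equation}
Wherever $v\neq0$ we have $u^{(\eta)}+\sigma=-\eta v$. So (\ref{asym}) shows that $iR\,\Phi(iR)\to\frac14\int v^2\,\dd t$ as $R\to\infty$. The left-hand side therefore tends to $\frac\pi4\int v^2\,\dd t$, which proves (\ref{thm1}). The case $\sigma=0$ follows from $F_0\geq F_\sigma$ on letting $\sigma\downarrow0$.

For optimality, take the sudden event $u=-A<-\sigma$ on $(0,T)$, with $u=u_0$ elsewhere. Matching at the two jumps gives the rectangular barrier formula
\begin{equation}\label{sudden}
N_k=\frac{(A+u_0)^2k^4}{4\omega_0^2}\;\frac{\sin^2(\omega_1T)}{\omega_1^2},\qquad\omega_1^2=k^{2z}-Ak^2 .
\end{equation}
Since $E\leq\omega_0^2$,
\begin{equation}
F_\sigma\leq\int_0^\infty\frac{E}{k^4}\,N_k\,\dd\sqrt E
\leq\frac{(A+u_0)^2}{4}\int_0^\infty\frac{\sin^2(\omega_1T)}{\omega_1^2}\,\dd\sqrt E .
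\end{equation}
Let $T\to0$. Any bounded range of $k$ contributes $O(T^2)$, and $\dd\sqrt E/\dd\omega_1\to1$ at large $k$. The last integral is therefore $\frac\pi2T+o(T)$. The right-hand side of (\ref{thm1}) equals $\frac\pi8(A-\sigma)^2T$. So the ratio of the two sides is asymptotically at most $(A+u_0)^2/(A-\sigma)^2$, which tends to $1$ as $A\to\infty$. \hfill$\square$

\subsection*{\textsl{(iv) The WKB exponent as a rigorous bound}}

Varying $\sigma$ in Theorem 1 probes the Euclidean region at every depth. Superposing these inequalities gives all the higher moments.

\medskip\noindent\textbf{Theorem 2.} \emph{Inequality (\ref{main}) holds for every profile and every $q\geq3z-4$. Explicitly, with $p=(q+z)/(2z-2)$ and $B$ the Euler beta function,}
\begin{equation}\label{thm2}
\int_0^\infty k^{q-1}\ln(1+N_k)\,\dd k\;\geq\;
\frac{q+1}{q+4}\;\frac{B(p-\frac12,\frac32)}{z-1}\int u_-^{\,p}\,\dd t .
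\end{equation}
\emph{The constant is optimal at $q=3z-4$. For $0<q<3z-4$ the inequality fails with every positive constant.}

\medskip\noindent\emph{Proof.} Substituting $\mu=k^{2z-2}$ in the definition of $\Theta_k$ gives
\begin{equation}
\int_0^\infty k^{q-1}\,2\Theta_k\,\dd k=\frac{B(p-\frac12,\frac32)}{z-1}\int u_-^{\,p}\,\dd t ,
\end{equation}
so (\ref{main}) and (\ref{thm2}) are the same statement. At $q=3z-4$ we have $p=2$ and $B(\frac32,\frac32)=\pi/8$. The claim is then Theorem 1 with $\sigma=0$.

For larger $q$ put $b=p-2>0$, so that $q+1=(2z-2)(b+\frac32)$. Multiply (\ref{thm1}) by $\sigma^{b-1}$ and integrate over $\sigma>0$. All integrands are non-negative, and
\begin{align}
\frac1{k^2}\int_0^\mu\sigma^{b-1}(z\mu-\sigma)\sqrt{\mu-\sigma}\,\dd\sigma
&=(z-1)\,\frac{q+4}{q+1}\,B(b,\tfrac32)\,k^{q-1},\\
\int_0^\infty\sigma^{b-1}(u+\sigma)_-^2\,\dd\sigma&=B(b,3)\,u_-^{\,p}.
\end{align}
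The identity $\frac\pi8B(b,3)=B(b,\frac32)\,B(b+\frac32,\frac32)$ now gives (\ref{thm2}).

For $0<q<3z-4$, use (\ref{sudden}) with $A$ fixed and $T\to0$. On bounded ranges of $k$ we have $N_k=O(T^2)$. At large $k$, for any $0<\delta<1$,
\begin{equation}
N_k\leq Ck^{4-2z}\min(T^2,k^{-2z})\leq C\,T^{1+\delta}\,k^{4-3z+z\delta}.
\end{equation}
For small enough $\delta$ this gives $\int k^{q-1}N_k\,\dd k=O(T^{1+\delta})$, whereas $\int u_-^{\,p}\,\dd t=A^pT$. \hfill$\square$

\medskip
We apply this to the number and energy densities in $d$ spatial dimensions,
\begin{equation}
\mathcal N=\int\frac{\dd^dk}{(2\pi)^d}\,N_k,\qquad
\mathcal E=\int\frac{\dd^dk}{(2\pi)^d}\,\hbar\omega_0\,N_k .
\end{equation}
Take $z=2$ and restore laboratory time, so that $\omega_0\geq\gamma k^2$. Since $N_k\geq\ln(1+N_k)$, the cases $q=2,3,5$ give
\begin{align}
d=2:\qquad&\mathcal N\geq\frac{1}{32\,\gamma^3}\int_{c^2<0}|c|^4\,\dd t
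=\frac{m\,n_0^2}{4\hbar^3}\int_{U<0}U^2\,\dd t ,\label{2d}\\
d=3:\qquad&\mathcal N\geq\frac{8}{105\,\pi^2\gamma^4}\int_{c^2<0}|c|^5\,\dd t,\qquad
\mathcal E\geq\frac{16\,\hbar}{315\,\pi^2\gamma^5}\int_{c^2<0}|c|^7\,\dd t .\label{3d}
\end{align}
By Theorem 1, the constant in (\ref{2d}) cannot be increased.

\subsection*{\textsl{(v) Finite number and finite energy}}

Put $w=u-u_0$ and $\hat w(\xi)=\int w\,e^{-i\xi t}\,\dd t$. Recall that $w$ lies in the Sobolev space $H^s$ when $\int(1+\xi^2)^s|\hat w|^2\,\dd\xi<\infty$. For $s\leq0$ this holds for every profile.

\medskip\noindent\textbf{Theorem 3.} \emph{Let $0<q<6z-4$. For every profile,}
\begin{equation}\label{thm3}
\int_0^\infty k^{q-1}N_k\,\dd k<\infty\quad\Longleftrightarrow\quad w\in H^s,
\qquad s=\frac{q+4-3z}{2z}.
\end{equation}

\noindent\emph{Proof.} Choose $\sigma>\sup|u|$, so that $\omega(t)$ is real for $E>0$. Define $\ln\alpha$ by integrating (\ref{var}) along $u_0+\eta w$, and subtract the WKB phase:
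\begin{equation}
J(E)=\frac{2\kappa}{\lambda^2}\left[\ln\alpha+i\int(\omega(t)-\omega_0)\,\dd t\right].
\end{equation}
Both terms in the bracket are $O(|\lambda/\kappa|)$ at infinity, the first because $h$ is bounded. So $J$ is bounded, analytic, and continuous up to the real axis. On $E>0$ we have $\im J\,\dd E=-\dd\nu$.

Now let $|E|$ be large in the quadrant $\re E\leq0\leq\im E$. Insert (\ref{born}) in (\ref{var}) and integrate over $\eta$, using cyclic symmetry. With $K_n=G_0(t_1-t_2)\cdots G_0(t_n-t_1)$ and $W_0=u_0+\sigma$, this gives
\begin{equation}\label{series}
\ln\alpha=-\sum_{n\geq1}\frac{\lambda^n}{n}\int K_n\Big[\prod_jW(t_j)-W_0^n\Big]\,\dd^nt .
\end{equation}
We have $\int K_n\,\dd t_2\cdots\dd t_n=\frac1{2\pi}\int(\xi^2+\kappa^2)^{-n}\,\dd\xi$. Hence, if the product in (\ref{series}) is replaced by $\frac1n\sum_jW(t_j)^n$, the series sums to
\begin{equation}
\int\left(\sqrt{\kappa^2-\lambda W}-\sqrt{\kappa^2-\lambda W_0}\right)\dd t=-i\int(\omega(t)-\omega_0)\,\dd t .
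\end{equation}
Subtracting the two series, and writing $W_j=W(t_j)$ for $j\geq1$, we find
\begin{equation}\label{Jseries}
J=-2\kappa\sum_{n\geq2}\frac{\lambda^{n-2}}{n}\int K_nP_n\,\dd^nt,\qquad
P_n=\prod_{j=1}^nW_j-\frac1n\sum_{j=1}^nW_j^n .
\end{equation}
The polynomial $P_n$ and its gradient vanish when all the $W_j$ coincide. With $L=\sup|W|$, its Hessian has norm at most $2(n-1)L^{n-2}$. Taylor's theorem and the Cauchy--Schwarz inequality then give
\begin{equation}\label{Pn}
|P_n|\leq n^3L^{n-2}\sum_{j=1}^{n-1}(W_{j+1}-W_j)^2,\qquad P_2=-\tfrac12(W_2-W_1)^2 .
\end{equation}
For $\re a>0$, Plancherel's theorem gives
\begin{equation}\label{planch}
\iint e^{-a|t-t'|}\,[W(t)-W(t')]^2\,\dd t\,\dd t'=\frac{2}{\pi a}\,M(a^2),\qquad
M(x)\equiv\int\frac{\xi^2\,|\hat w|^2}{\xi^2+x}\,\dd\xi .
\end{equation}
This evaluates the $n=2$ term of (\ref{Jseries}). For $n\geq3$ we insert (\ref{Pn}) and bound $G_0(t_n-t_1)$ by $1/2|\kappa|$. We apply (\ref{planch}), with $a=\re\kappa$, to the factor that carries the squared difference. The other $n-2$ factors each integrate to at most $\sqrt2/|E|$. The $n$th term is thus at most $Cn^3(\sqrt2L|\lambda/E|)^{n-2}M(|E|)/|E|$, and summing gives
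\begin{equation}\label{Jasym}
J(E)=-\frac{M(-4E)}{8\pi E}+O\!\left(|E|^{-3/2}M(|E|)\right).
\end{equation}

The leading term is real for $E<0$, so $\im J$ is integrable on the negative axis. Also $R\,J(iR)\to0$. Let $R\to\infty$ in the Poisson formula
\begin{equation}
\pi R\,\im J(iR)=\int_{-\infty}^\infty\frac{R^2}{R^2+E^2}\,\im J\,\dd E ,
\end{equation}
using monotone convergence on $E>0$. We learn that $\nu$ has finite mass and that $\int\im J\,\dd E=0$. Subtract this last identity from the Poisson formula and use (\ref{Jasym}) again:
\begin{equation}\label{tails}
\int_0^\infty\frac{E^2}{E^2+R^2}\,\dd\nu=\frac18\int\frac{\xi^4\,|\hat w|^2}{\xi^4+16R^2}\,\dd\xi+e(R).
\end{equation}
The error is
\begin{equation}
e(R)=O\!\left(R^{-1/2}M(R)\right)+\int_{-\infty}^0\frac{E^2}{E^2+R^2}\,\im J\,\dd E .
\end{equation}

Suppose that $w\in H^{r}$ for some $0\leq r\leq1$. Then $M(R)=O(R^{-r})$, and (\ref{Jasym}) gives $e(R)=O(R^{-r-1/2})$. Take $0<s<r+\frac12$, multiply (\ref{tails}) by $R^{s-1}$, and integrate over $R$ larger than a fixed constant. The error term is integrable, and we obtain
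\begin{equation}\label{step}
\int_0^\infty E^s\,\dd\nu<\infty\quad\Longleftrightarrow\quad w\in H^s .
\end{equation}
The assumption on $w$ can be removed for all $0<s<\frac32$. If $w\in H^s$, take $r=2s/3$. Conversely, if the integral is finite, start from $r=0$ and apply (\ref{step}) three times. This gives in turn $w\in H^{s/3}$, $w\in H^{2s/3}$ and $w\in H^s$. For $s\leq0$, the integral over $E>1$ converges because $\nu$ has finite mass.

Finally, $N_k$ is bounded by (\ref{realbound}). So small $k$ causes no divergence in (\ref{thm3}), and $\ln(1+N_k)$ is comparable to $N_k$. At large $k$ the measure $E^s\,\dd\nu$ is therefore comparable to $k^{2zs+3z-5}N_k\,\dd k=k^{q-1}N_k\,\dd k$. \hfill$\square$

\medskip
The number density corresponds to $q=d$ and the energy density to $q=d+z$. The necessary and sufficient conditions on $w$ in the main cases are as follows.
\begin{center}
\begin{tabular}{ccc}
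\hline
$(z,d)$ & $\mathcal N<\infty$ & $\mathcal E<\infty$\\
\hline
$(2,1)$ & always & $H^{1/4}$\\
$(2,2)$ & always & $H^{1/2}$\\
$(2,3)$ & $H^{1/4}$ & $H^{3/4}$\\
$(3,3)$ & always & $H^{1/6}$\\
\hline
\end{tabular}
\end{center}
A step function lies in $H^s$ exactly when $s<\frac12$. A sudden event thus has finite number when $d<4z-4$ and finite energy when $d<3z-4$, in agreement with~\cite{WWV09}. The table also shows that these conclusions depend on the profile. At $z=2$, $d=3$, a profile that is H\"older continuous with exponent above $\frac34$ has finite energy, while a bounded profile outside $H^{1/4}$ has infinite number.

\subsection*{\textsl{(vi) Long Euclidean regions and echoes}}

For a long Euclidean region, the full WKB exponent is a lower bound in every band of momenta, whatever is done before and after.

\medskip\noindent\textbf{Theorem 4.} \emph{Let $V$ be a continuous real function on $[0,1]$. For each $T$ let $u_T$ be any profile equal to $V(t/T)$ on $(0,T)$. No uniform bound is assumed on its size or duration elsewhere. Put $\vartheta(k)=k\int_0^1\sqrt{(V(x)+k^{2z-2})_-}\,\dd x$. Then for every smooth $\chi\geq0$ with compact support in $(0,\infty)$,}
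\begin{equation}\label{thm4}
\liminf_{T\to\infty}\frac1T\int\chi(k)\ln(1+N_k)\,\dd k\;\geq\;2\int\chi(k)\,\vartheta(k)\,\dd k .
\end{equation}
\emph{If $V$ is negative somewhere, then in every dimension $\liminf_{T\to\infty}T^{-1}\ln\mathcal N\geq2\max_k\vartheta(k)$.}

\medskip\noindent\emph{Proof.} Define $\Psi_T$ by (\ref{Psi}), now with $v=V_-(t/T)$ on $(0,T)$ and $v=0$ elsewhere. Inequality (\ref{RePsi}) still holds, and
\begin{equation}
\frac{\Psi_T}{T}=\lambda\int_0^1\dd\eta\int_0^1V_-(x)\,g^{(\eta)}(Tx)\,\dd x .
\end{equation}
Fix $\lambda\in S$, $\eta$, and $x\in(0,1)$, and put $\Omega_\eta=\sqrt\lambda\,\sqrt{\mu+V(x)+(1-\eta)V_-(x)}$. By (\ref{energy}) and (\ref{disc}), the functions $y_T(t)=G^{(\eta)}(Tx+t,Tx)$ are bounded in $H^1$, independently of the profile. Every weak limit as $T\to\infty$ solves $-\ddot y-\Omega_\eta^2\,y=\delta_0$ on the whole line. The only solution in $H^1$ is $ie^{i\Omega_\eta|t|}/2\Omega_\eta$. Hence $g^{(\eta)}(Tx)\to i/2\Omega_\eta$. Since $\partial_\eta\Omega_\eta=-\lambda V_-/2\Omega_\eta$, dominated convergence gives
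\begin{equation}
\frac{\Psi_T}{T}\to\Psi_\infty=-i\int_0^1(\Omega_1-\Omega_0)\,\dd x\qquad(\lambda\in S).
\end{equation}
The limit is continuous up to the positive axis, where $\re\Psi_\infty=\vartheta$.

It remains to carry the convergence to that axis. Let $\varphi$ be a real test function on $(0,\infty)$. Extend it into $S$ by $\tilde\varphi(a+ib)=[\varphi(a)+ib\,\varphi'(a)]\,\zeta(b)$, where $\zeta$ is a narrow smooth cutoff equal to $1$ near $b=0$. Stokes' theorem gives
\begin{equation}
\int\varphi\,\Psi_T\,\dd\lambda=2i\iint_{b>0}\Psi_T\;\bar\partial\tilde\varphi\;\dd a\,\dd b ,
\end{equation}
and likewise for $\Psi_\infty$. Here $|\bar\partial\tilde\varphi|\leq Cb$, while $|\Psi_T|/T\leq C/b$ by (\ref{disc}). So $T^{-1}\int\varphi\,\Psi_T\,\dd\lambda\to\int\varphi\,\Psi_\infty\,\dd\lambda$ by dominated convergence. Choose $\varphi(k^2)=\chi(k)/2k$, take real parts and use (\ref{RePsi}). This proves (\ref{thm4}).

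For the last claim, normalize $\int\chi\,\dd k=1$. Jensen's inequality gives $\ln(1+\int\chi N_k\,\dd k)\geq\int\chi\ln(1+N_k)\,\dd k$. Also $\mathcal N\geq C_\chi\int\chi N_k\,\dd k$ with $C_\chi>0$. Let $T\to\infty$, and then concentrate $\chi$ at the maximum of $\vartheta$. \hfill$\square$

\medskip
For example, a BEC held at a constant coupling $U<0$ for a laboratory time $T$ ends with $\ln\mathcal N\geq2n_0|U|T/\hbar-o(T)$, however the coupling is varied at other times.

\section{Summary and conclusions}

We have obtained non-perturbative control of particle production for arbitrary homogeneous signature change events, at every Lifshitz exponent $z\geq2$. The regularity of $c^2(t)$ decides exactly whether number and energy are finite. The depth and duration of the Euclidean region set a minimum for all momentum moments with $q\geq3z-4$. Interference can empty an individual mode, but it cannot bring these moments below (\ref{main}), and it cannot lower the exponential growth rate in any band. The sudden events of~\cite{WWV07,WWV09} have a special place in this picture: when short and deep, they saturate Theorem 1.

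Three limitations should be stated. We have not determined the best constant in (\ref{main}) for $q>3z-4$, so the constants in (\ref{3d}) may be improvable. The finiteness criterion is proved for $s<\frac32$, which covers number and energy in up to five spatial dimensions. Finally, all results concern the linearized theory. In a real condensate they apply only while depletion and losses are small and the contact interaction is adequate at the momenta that contribute. In that regime (\ref{2d}) has no adjustable parameters, and it concerns planar gases of the kind already used in~\cite{Hung}.

\end{document}
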